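\documentclass[prb,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ka}{\varkappa}
\newcommand{\la}{\lambda}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\allowdisplaybreaks

\begin{document}

\title{Stability of the flow of a one-dimensional polariton condensate
past a localized obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the stationary wake of a non-resonantly pumped polariton
condensate, and the drag associated with it, are attractors of the dynamics.
For the one-dimensional Gross--Pitaevskii equation with gain and saturable
loss we prove that an Evans-function condition implies nonlinear asymptotic
stability. We verify this condition across the sound barrier for obstacles of
strength up to a constant times $\eta+(1-M^2)_+^{3/2}$, where $\eta$ is the
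damping and $M$ the Mach number. We also verify it at weak damping for a
subsonic flow past a $\delta$-impurity of any strength below the critical
curve of the conservative problem. This boundary is sharp for the flows
connected to the uniform state. Near the speed of sound, the range of linear
response and the width of the stable domain are both of order $\eta$, instead
of the previously proposed $\eta^{1/3}$.
\end{abstract}

\maketitle

\section{Introduction}

The wake formed behind or ahead of an obstacle, and the force acting on it,
are standard probes of superfluidity. They have been used for polariton
condensates~\cite{Amo}, in which gain and loss replace the Landau threshold by
a crossover~\cite{Wou10}. Predictions for such experiments are usually drawn
from stationary solutions. They are relevant only if the condensate returns to
these solutions after a disturbance.

For a pumped quantum wire, Larr\'e, Pavloff and Kamchatnov~\cite{LPK} computed
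the stationary wake and the drag in linear response, and treated strong
supersonic wakes by Whitham averaging. For a $\delta$-impurity of strength
$\ka$ and a damping $\eta$, they argued that linear response holds at all
velocities when $\ka\ll\min\{1,\eta^{1/3}\}$. They proposed that the same scale
sets the width of the neck through which the domain of stationary flows
crosses the speed of sound. They did not establish stability, and left open
the location of the time-dependent regime.

To our knowledge, the available information on stability in the pumped problem
is numerical. Kamchatnov and Kartashov~\cite{Kam12} computed the linear
stability of flows past a wide Gaussian obstacle at $\eta=0.05$, and soliton
emission was simulated in a model with a reservoir in Ref.~\cite{Opa18}. More
is known when $\eta=0$. Hakim~\cite{Hak97} found two subsonic branches which
merge at a critical curve (see also Ref.~\cite{Leb01}). Rigorous results are
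given in Refs.~\cite{Mar03,Ian17,Arc26}, the last of which reviews the recent
work of Antonelli and Caliaro. These results rely on a variational structure
which the pump destroys.

Damping does not make the question easy. The spectrum has no gap, the equation
has no viscous smoothing, and density fluctuations experience gain wherever
the obstacle has depleted the condensate by more than one half. In the present
work we prove that the stationary flows are nonetheless asymptotically stable
for the full nonlinear dynamics, in a domain which crosses the sound barrier
and includes strong obstacles. We also find where the stable family ends on
the subsonic side.

Section~\ref{model} defines the model. In Sec.~\ref{general} we reduce
nonlinear stability to a spectral condition [statement (A)].
Section~\ref{weak} deals with weak obstacles of any shape [statement (B)].
Section~\ref{narrow} deals with a $\delta$-impurity of finite strength
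[statement (C)] and with the neck [statement (D)]. We conclude in
Sec.~\ref{conclusion}. Appendix~\ref{AppA} contains the proof of (A), and
Appendix~\ref{AppB} a result on Bogoliubov modes needed for (C).

\section{The model}\label{model}

We use the model of Refs.~\cite{Kee08,LPK}, in units where the equilibrium
density, the healing length and the sound velocity equal one. In the frame of
the obstacle it reads
\begin{equation}\label{GP}
\ii\psi_t=-\tfrac12\psi_{xx}+(U+|\psi|^2)\psi+\ii\eta(1-|\psi|^2)\psi,
\qquad \eta>0 .
\end{equation}
The potential $U$ is a real finite measure supported in $[-L,L]$, with total
variation $\|U\|$. This covers integrable potentials of finite range and
$U=\ka\,\delta(x)$. Below, $c$ and $C$ denote positive constants whose values
may change from line to line.

A stationary flow of Mach number $M>0$ is a solution
$\psi=\Psi(x)\ee^{-\ii\mu t}$, with $\mu=1+M^2/2$ and $\Psi$ nowhere zero, for
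which $\rho-1$, $\rho'$ and $j-M$ decay exponentially at both infinities. Here
$\rho=|\Psi|^2$ and $j={\rm Im}(\Psi^*\Psi')$. With $u=j/\rho$ and
$\sigma=\frac12\ln\rho$,
\begin{equation}\label{stat}
j'=2\eta\rho(1-\rho),\qquad
\sigma''+\sigma'^2=2(U+\rho-1)+u^2-M^2 .
\end{equation}
In particular $\rho$ is Lipschitz and $|j'|\leq C\eta|\rho-1|$.

The drag is $F=\int|\psi|^2U_x\,\dd x$. Let $n=|\psi|^2$ and
$\mathcal J={\rm Im}(\psi^*\psi_x)$, and let $\chi$ be a smooth cutoff equal to
one near $[-L,L]$. The momentum balance gives
\begin{equation}\label{force}
F=-\frac{\dd}{\dd t}\int\chi\mathcal J
+\int\chi'\left(|\psi_x|^2-\tfrac14n_{xx}+\tfrac12n^2\right)
+2\eta\int\chi(1-n)\mathcal J ,
\end{equation}
which serves as the definition of $F$ when $U$ is singular. For a stationary
flow it yields $F_d=2\eta\int(1-\rho)j$, as in Ref.~\cite{LPK}. Subtracting
$2\eta\int\rho(1-\rho)j=\int jj'=0$, we obtain
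\begin{equation}\label{drag}
F_d=2\eta\int(1-\rho)^2j\,\dd x .
\end{equation}
For a $\delta$-impurity one also has
$F_d=-\frac{\ka}{2}[\rho'(0^+)+\rho'(0^-)]$.

\section{Stability of a stationary flow}\label{general}

\subsection{Linear theory}\label{linear}

We write $\psi=\Psi\ee^{-\ii\mu t}v$ with $v=\ee^{w}$ and $w=a+\ii b$. The
potential then drops out:
\begin{equation}\label{veq}
v_t=\frac{\ii}{2\rho}(\rho v_x)_x-uv_x-g,\qquad
g=(\ii+\eta)\rho(|v|^2-1)v .
\end{equation}
The linearized equation, denoted by $w_t=\cL w$, is
\begin{equation}\label{lin}
\rho a_t+ja_x=-\tfrac12(\rho b_x)_x-2\eta\rho^2a,\qquad
\rho b_t+jb_x=\tfrac12(\rho a_x)_x-2\rho^2a .
\end{equation}
We shall use the quantities
\[
d=a^2+a_x^2+b_x^2,\qquad D^2=\int d\,\dd x ,
\]
which are insensitive to a constant change of phase.

For complex $(a,b)\propto\ee^{\la t}$, Eqs.~\eqref{lin} form a first order
system in $(a,\rho a',b,\rho b')$. Its exponents at $x=\pm\infty$ satisfy
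\begin{equation}\label{disp}
(\la+M\nu)(\la+M\nu+2\eta)=\nu^2-\nu^4/4 .
\end{equation}
An imaginary root $\nu=\ii q$ requires
$\la=-\ii Mq-\eta\pm(\eta^2-q^2-q^4/4)^{1/2}$, so that ${\rm Re}\,\la<0$ or
$\la=0$. Counting at large $\la$, we find two roots on each side of the
imaginary axis when ${\rm Re}\,\la\geq0$ and $\la\neq0$. As $\la\to0$ one root
of the left pair tends to zero, as $\nu\simeq-\la/M$, and it remains simple.
Hence for ${\rm Re}\,\la\geq0$ the solutions which decay at $-\infty$ form a
two-dimensional space, and so do those which are bounded at $+\infty$. The
Evans function $\Delta(\la)$ is the determinant of bases of these two spaces at
$x=0$. It is analytic for ${\rm Re}\,\la>0$, continuous up to the imaginary
axis, and real for real $\la$ (see, e.g., Refs.~\cite{PW92,Zum04}). Our
spectral condition is
\begin{equation}\tag{S}
\Delta(\la)\neq0\quad\text{for all $\la$ with ${\rm Re}\,\la\geq0$.}
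\end{equation}
The constant phase mode does not violate (S), because it does not decay
upstream. The uniform flow satisfies (S).

Consider, at fixed $M$ and $\eta$, a compact family of flows which is
continuous in an exponentially weighted sup norm of $(\rho-1,\rho',j-M)$.
Appendix~\ref{AppA} shows that the zeros of $\Delta$ in ${\rm Re}\,\la\geq0$
stay in a bounded set. By the argument principle, \emph{if a connected family
contains the uniform flow and no member has a zero on the imaginary axis, then
all members satisfy} (S).

\subsection{Energy balance}\label{energy}

Let $z=\eta b-a$, and let $p(x)>0$ be a weight. We introduce
\[
H_0=\int\left[\tfrac14\rho(a_x^2+b_x^2)+\rho^2a^2\right],\qquad
H_1=H_0+\int jab_x,\qquad
Z=\tfrac12\int p\rho\,(z^2-a^2).
\]
Here $H_0$ and $H_1$ are the energies in the frames of the fluid and of the
obstacle. The form $Z$ transfers the damping from the density to the phase, in
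the manner of the compensating functionals of Shizuta and
Kawashima~\cite{SK85}. Equations \eqref{lin} and \eqref{stat} give
\[
\rho a_t=\frac{\delta H_1}{\delta b}-2\eta\rho(2\rho-1)a,\qquad
\rho b_t=-\frac{\delta H_1}{\delta a},\qquad
\rho z_t+jz_x=\tfrac12\left[\rho(\eta a+b)_x\right]_x .
\]
Integration by parts then yields the exact identities
\begin{align}
\dot H_0&=-\eta\int(\rho^2a_x^2+4\rho^3a^2+\rho\rho'aa_x)
+\tfrac14\int(\rho'u-\rho u')(a_x^2+b_x^2)+\int(\rho j)'a^2,\label{H0}\\
\dot H_1&=-\eta\int\left[(2\rho-1)(\rho a_x^2+4\rho^2a^2+2jab_x)
+2\rho\rho'aa_x\right],\label{H1}\\
\dot Z&=-\frac\eta2\int p\rho\,(b_x^2-a_x^2+\eta a_xb_x-4\rho a^2)
+\tfrac12\int(pj)'(z^2-a^2)
-\tfrac12\int\rho p'\left[z(\eta a_x+b_x)+ab_x\right].\label{Z}
\end{align}

Suppose that $j\geq M/2$. The terms containing the undifferentiated phase can
then be removed by a weight decreasing along the flow, as in
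Ref.~\cite{Goo86}. We take
\[
p(x)=\exp\left(-\frac4M\int_{-\infty}^x|j'|\right),
\qquad\text{so that}\qquad (pj)'\leq-p|j'| .
\]
By Young's inequality, the sum of the last two integrals in Eq.~\eqref{Z} is at
most $C\int|j'|d$. For $0<\varepsilon\leq1/(1+\eta^2)$ one has
\[
\left(1-\tfrac\varepsilon2\right)(a_x^2+4a^2)
+\tfrac\varepsilon2(b_x^2+\eta a_xb_x)\geq\tfrac\varepsilon4\,d .
\]
Setting $e=|\rho-1|+|p-1|$, we arrive at
\begin{align}
\dot H_0+\varepsilon\dot Z&\leq-\tfrac14\varepsilon\eta D^2
+C\int(|\rho'|+\eta e)\,d,\label{I0}\\
\dot H_1+\dot Z&\leq-2\eta H_1+C\eta\int(|\rho'|+e+\eta)\,d.\label{I1}
\end{align}
The constant $C$ depends only on upper bounds for $\eta$, $j$, $\rho$, $1/\rho$
and $1/M$.

Suppose now that $\Delta$ has a zero on the imaginary axis. We apply these
inequalities to the real and imaginary parts of the corresponding mode and add
the results. The left-hand sides then vanish. When $\la=0$ the phase may tend
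to a constant at $+\infty$. This adds to the right of Eq.~\eqref{Z} the term
$-\frac12(pjz^2)(+\infty)\leq0$, which preserves the inequalities. Thus
\emph{a zero on the imaginary axis gives a mode with $D>0$ for which the
right-hand sides of Eqs.}~\eqref{I0} \emph{and} \eqref{I1} \emph{are both
nonnegative.}

\subsection{Nonlinear stability}

The following statement holds for every $\eta>0$ and $M>0$, whatever the
strength of the obstacle. It is proved in Appendix~\ref{AppA}.

\medskip\noindent
(A) \emph{Let $\Psi$ be a stationary flow satisfying} (S). \emph{If
$\psi(x,0)=\Psi\ee^{w_0}$ and $\epsilon_0=\|w_0\|_{H^1}+\|w_0\|_{L^1}$ is small
enough, the solution of Eq.}~\eqref{GP} \emph{exists for all $t>0$ and}
\begin{equation}\label{Abound}
\sup_{t\geq0}\|w\|_{H^1}^2+\int_0^\infty D^2\,\dd t\leq C\epsilon_0^2 .
\end{equation}
\emph{As $t\to\infty$, one has $D\to0$, $\sup_x|w|\to0$ and
$\int_t^{t+1}F\to F_d$. If instead $\Delta$ has a zero with
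${\rm Re}\,\la>0$, the flow is nonlinearly unstable in $H^1$.}

\section{Flow past a weak obstacle}\label{weak}

In this section we fix $0<M_0<M_1$, $\eta_1$ and $L$. All constants are uniform
for $M_0\leq M\leq M_1$ and $0<\eta\leq\eta_1$. We define
\[
Q=\eta^{1/3}+|1-M^2|^{1/2},\qquad \Lambda=\eta+(1-M^2)_+^{3/2},
\]
where $(\cdot)_+$ is the positive part. Note that
$\eta\leq\Lambda\leq Q^3\leq C$. Let $K$ be the response kernel of
Ref.~\cite{LPK}, whose Fourier transform is $-4q/[q^3+4(1-M^2)q+8\ii\eta M]$.

\medskip\noindent
(B) \emph{There is $c_0>0$ such that, whenever $\|U\|\leq c_0\Lambda$, a
stationary flow exists which satisfies} (S) \emph{and}
\begin{equation}\label{Bbound}
\sup_x|\rho-1-K*U|\leq C\,\frac{\|U\|^2}{Q\Lambda}.
\end{equation}

\subsection{Stationary profile}

With $J=j-M$, Eqs.~\eqref{stat} become
\begin{equation}\label{split}
\tfrac12\sigma''-2(1-M^2)\sigma-MJ=U+N_1,\qquad J'+4\eta\sigma=N_2 .
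\end{equation}
The nonlinear terms are analytic:
$N_1=-\frac12\sigma'^2+(2+4M^2)\sigma^2+O(|\sigma|^3+|\sigma J|+J^2)$ and
$N_2=\eta\,O(\sigma^2)$. Let $\Gamma$ be the decaying solution of
$\frac12\Gamma'''-2(1-M^2)\Gamma'+4\eta M\Gamma=\delta$, so that $K=2\Gamma'$.
Substitution shows that Eqs.~\eqref{split} are solved by any fixed point of
\begin{equation}\label{fix}
\sigma=\Gamma'*(U+N_1)+M\,\Gamma*N_2,\qquad
J=-4\eta\,\Gamma*(U+N_1)+\left[\tfrac12\Gamma''-2(1-M^2)\Gamma\right]*N_2 .
\end{equation}

With $\theta=c\eta/Q^2$ and $c$ small, the kernel obeys
\begin{equation}\label{kernel}
|\Gamma^{(l)}|\leq CQ^{l-2}\ee^{-2\theta|x|}\quad(l=0,1,2),\qquad
\int\ee^{\theta|x|}|\Gamma^{(l)}|\leq CQ^l/\Lambda\quad(l=1,2).
\end{equation}
To see this, write $\Gamma(x)=Q^{-2}\tilde\Gamma(Qx)$. The coefficients of the
equation for $\tilde\Gamma$ range over a compact set. If $\eta/Q^3$ is bounded
below, its exponents stay away from the imaginary axis, and
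Eq.~\eqref{kernel} follows. If $\eta/Q^3$ is small, the exponents of $\Gamma$
are simple, and to leading order they equal $2\eta M/(1-M^2)$ and
$\pm2\sqrt{1-M^2}-\eta M/(1-M^2)$. The corresponding amplitudes are
$O(Q^{-2})$. This gives the first bound, which implies
$\int\ee^{\theta|x|}|\Gamma^{(l)}|\leq CQ^l/\eta$ for $l=0,1,2$, and hence the
second bound for $M>1$. For $M<1$ all exponents are real and $O(Q)$. An
exponent $\nu$ then contributes $O(Q^{-2}|\nu|^{l-1})=O(Q^{l-3})$ to the
integral when $l\geq1$, as required.

We work in the norm
\[
\varrho=\sup_x\ee^{\theta|x|}\left(Q|\sigma|+|\sigma'|+Q^2|J|/\Lambda\right).
\]
For $\varrho\leq c\Lambda$ we have
$|N_1|+|N_2|/\eta\leq C\varrho^2Q^{-2}\ee^{-\theta|x|}$. By
Eq.~\eqref{kernel}, the terms of Eq.~\eqref{fix} containing $U$ have norm at
most $C\|U\|$. The others have norm at most $C\varrho^2/\Lambda$ and Lipschitz
constant at most $C\varrho/\Lambda$. The map is therefore a contraction on the
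ball $\varrho\leq2C\|U\|$ if $c_0$ is small. Its fixed point depends
continuously on $U$ and satisfies Eq.~\eqref{Bbound}, together with
\begin{equation}\label{sizes}
|\rho-1|\leq C\|U\|/Q,\qquad |\rho'|\leq C\|U\|,\qquad
|j-M|+|p-1|\leq C\int|j'|\leq CQ\|U\| .
\end{equation}

\subsection{Stability across the sound barrier}

We must exclude zeros of $\Delta$ on the imaginary axis for the potentials
$sU$, $0\leq s\leq1$. Let $A$ be a large constant.

First suppose that $M<1$ and $k^3\geq A\eta$, where $k=\sqrt{1-M^2}$. For the
uniform flow the integrand of $H_1$ is at least
$\frac14a_x^2+(1-M)(a^2+\frac14b_x^2)\geq k^2d/8$. All the quantities in
Eq.~\eqref{sizes} are at most $Cc_0k^2$. The right-hand side of Eq.~\eqref{I1}
is thus at most
\[
-\eta k^2\left(\tfrac14-Cc_0-C/A\right)D^2 ,
\]
which is negative for $A$ large and $c_0$ small. We fix such an $A$.

In the remaining case $\Lambda\leq(1+A)\eta$, and we use Eq.~\eqref{I0} with
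$\varepsilon=1/(1+\eta_1^2)$. By Eq.~\eqref{sizes} its right-hand side is at
most $(-\varepsilon\eta/4+C\|U\|)D^2$. This is negative after a further
reduction of $c_0$. The conclusions of Secs.~\ref{linear} and \ref{energy} now
give (S), which proves (B).

\subsection{Drag force at the speed of sound}

At $M=1$ one has $\Lambda=\eta$, and the expansion parameter in (B) is
$\|U\|/\eta$. We now show that this cannot be improved. Let $U=\ka\delta$ and
$s=2\eta^{1/3}$. Then
\[
K(x>0)=-\frac4{3s}\ee^{-sx},\qquad
K(x<0)=-\frac8{3s}\ee^{sx/2}\cos\left(\frac{\sqrt3\,sx}2-\frac\pi3\right).
\]
The first iterate of Eq.~\eqref{fix} is $\sigma=\ka K/2$. It gives
$F_d=2\ka^2/3$, the value found in Ref.~\cite{LPK}. At the next order the
leading part of $N_1$ is $\frac32\ka^2K^2$. It contributes
$-\frac32\ka^3\int K'(-y)K(y)^2\dd y$ to the drag, and
\begin{align*}
\int_0^\infty K'(-y)K(y)^2\dd y
&=-\frac{128}{27s^2}\int_0^\infty\ee^{-5sy/2}\cos\frac{\sqrt3\,sy}2\,\dd y
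=-\frac{320}{189\,s^3},\\
\int_0^\infty K'(y)K(-y)^2\dd y
&=\frac{256}{27s^2}\int_0^\infty\ee^{-2sy}
\cos^2\left(\frac{\sqrt3\,sy}2+\frac\pi3\right)\dd y=\frac{128}{189\,s^3}.
\end{align*}
The terms $\sigma'^2$, $\sigma J$, $J^2$, $\sigma^3$ and $N_2$, and the factor
$\rho(0)$ in $\rho'=2\rho\sigma'$, give relative corrections $O(\ka/Q)$ by
Eq.~\eqref{kernel}. Further iteration gives $O(\ka^2/\eta^2)$. Therefore
\begin{equation}\label{sonic}
F_d=\frac23\ka^2\left[1+\frac27\,\frac\ka\eta
+O\left(\frac{\ka^2}{\eta^2}+\frac{|\ka|}{\eta^{1/3}}\right)\right],
\qquad M=1,\quad|\ka|\leq c_0\eta .
\end{equation}
Let $\eta\to0$ at a small fixed value of $\ka/\eta$. The parameter
$\ka\eta^{-1/3}$ of Ref.~\cite{LPK} tends to zero, but the relative error of
linear response does not. That parameter measures $|\rho-1|$, which has to be
small compared with $\eta^{2/3}$ rather than with one. This is the
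Korteweg--de Vries balance familiar from transcritical flows~\cite{GS86}.

\section{Narrow obstacle of finite strength}\label{narrow}

We now take $U=\ka\delta$ and $M<1$, and put $k=\sqrt{1-M^2}$. At $\eta=0$ the
stationary flows are those of Hakim~\cite{Hak97}. They have $j=M$ and
\begin{equation}\label{hakim}
\rho_0=M^2+k^2T^2,\qquad
\ka=\ka_0(\tau)\equiv\frac{k^3\tau(1-\tau^2)}{M^2+k^2\tau^2}.
\end{equation}
The function $T(x)$ is even, with $T'=k(1-T^2)$ for $x>0$ and $T(0)=\tau>0$.
The obstacle is repulsive for $\tau<1$ and attractive for $\tau>1$. The
derivative $\ka_0'$ has the sign of $M^2-(1+2M^2)\tau^2-k^2\tau^4$. Hence
$\ka_0$ has a single, nondegenerate maximum,
\[
\ka_c(M)=\ka_0(\tau_c),\qquad \tau_c^2=\frac{2M^2}{1+2M^2+\sqrt{1+8M^2}} .
\]
Each $\ka<\ka_c$ corresponds to exactly one $\tau>\tau_c$.

\medskip\noindent
(C) \emph{Fix $0<M<1$ and let $\ka$ range over a compact subset of
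$(-\infty,\ka_c(M))$. For all sufficiently small $\eta>0$ there is a stationary
flow, close to} \eqref{hakim} \emph{with $\tau>\tau_c$, which satisfies} (S).
\emph{Its drag is}
\begin{equation}\label{stokes}
F_d=\tfrac43\,\eta M(1-M^2)^{3/2}(1-\tau)^2(2+\tau)+O(\eta^2).
\end{equation}
\emph{This family folds back at $\ka=\ka_c+O(\eta)$, and the flows just beyond
the fold are unstable.}

\subsection{Stationary profiles and their fold}\label{fold}

We shall need a construction which is uniform as $M\to1$. Set $\xi=kx$,
$\sigma=k^2\alpha$, $J=k^4I$ and $\bar\eta=\eta/k^3$. For $x\neq0$,
Eqs.~\eqref{stat} become
\begin{equation}\label{scaled}
\alpha_{\xi\xi}=4\alpha+12\alpha^2+2MI+O(k^2),\qquad
I_\xi=-4\bar\eta\,\alpha\,[1+O(k^2\alpha)] .
\end{equation}
The right-hand sides are analytic in $k^2$, including at $k=0$. At the obstacle
$\alpha$ and $I$ are continuous, and $\alpha_\xi$ jumps by $2\ka/k^3$.

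For $\bar\eta=0$ the origin of the space $(\alpha,\alpha_\xi,I)$ lies on a
curve of saddle points, labelled by $I$, with exponents $\pm2$ at $I=0$. By
Fenichel's theorem~\cite{Fen79}, such a normally hyperbolic curve persists for
small $\bar\eta$ as a slow invariant curve. Its stable and unstable fibers
persist too, and depend smoothly on the parameters. On the slow curve
$I_\xi=2\bar\eta MI[1+O(\bar\eta+|I|)]$. For $\bar\eta>0$ the origin thus has a
stable curve, which is its stable fiber, and an unstable surface, which is made
of the unstable fibers.

We follow these manifolds over a compact range of $\tau>0$ containing $\tau_c$
and $1$ in its interior. At $\bar\eta=0$ the stable curve is the downstream half of the
profile \eqref{hakim}, and the unstable surface contains its upstream half.
Since $\alpha_\xi\neq0$ there except at the saddle, both remain graphs for
small $\bar\eta$. We write the surface as $\alpha_\xi=h(\alpha,I)$, and the
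curve as $(\alpha^s,\alpha_\xi^s,I^s)(\tau)$, where $\tau$ is defined by
$\rho(0)=M^2+k^2\tau^2$. The matching condition at the obstacle reads
\begin{equation}\label{match}
\ka(\tau)=\tfrac12k^3\left[\alpha_\xi^s-h(\alpha^s,I^s)\right]
=\ka_0(\tau)+k^3\,O(\bar\eta).
\end{equation}
The estimate holds with two derivatives in $\tau$, uniformly for $M_0\leq M<1$.
For $\bar\eta$ below a constant $\bar\eta_0$, the function $\ka(\tau)$
therefore has a single critical point. It is a nondegenerate maximum, of height
\begin{equation}\label{kf}
\ka_f=\ka_c(M)\left[1+O(\eta/k^3)\right]\leq Ck^3 .
\end{equation}
The value $\tau=1$ gives the uniform flow.

At $\la=0$, Eqs.~\eqref{lin} are the linearization of Eqs.~\eqref{stat} in the
variables $(a,a',\rho b'+2ja)$, supplemented by the constant phase. Up to a
continuous nonzero factor, $\Delta(0)$ is thus the determinant formed by the
tangents to the unstable surface and to the stable curve. By
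Eq.~\eqref{match} it is proportional to $\dd\ka/\dd\tau$, and it changes sign at
the fold. For large real $\la$, on the other hand, $\Delta(\la)$ does not
vanish along the family. At $\tau=1$ the two signs agree. Beyond the fold they
differ, so $\Delta$ has a positive zero (this is the usual parity
argument~\cite{PW92}). The flow is then unstable by (A).

Now fix $M$. Since $I^s=O(\eta)$, the upstream solution is the sum of a slow
part of size $O(\eta)$ and a part which decays at a rate of order one. Hence
\begin{equation}\label{close}
|\rho-\rho_0|+|\rho'-\rho_0'|\leq C\eta\,\ee^{-c\eta|x|},\qquad
|j-M|+|p-1|\leq C\int|j'|\leq C\eta .
\end{equation}
Equation \eqref{drag} gives $F_d=2\eta M\int(1-\rho_0)^2+O(\eta^2)$, and
$\int(1-\rho_0)^2=2k^3\int_\tau^1(1-T^2)\,\dd T$. This is
Eq.~\eqref{stokes}. For small $\ka$ it reduces to the viscous drag
$\eta M\ka^2/k^3$ of linear response.

\subsection{Stability at weak damping}

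We first check that $H_1\geq cD^2$ for the profile \eqref{hakim} with
$\tau>\tau_c$. This is clear for $\tau=1$. In general,
\[
H_1=\tfrac14\int\rho_0\left(b_x+\frac{2Ma}{\rho_0}\right)^2+\mathcal A,\qquad
\mathcal A=\int\left[\tfrac14\rho_0a_x^2
+\left(\rho_0^2-\frac{M^2}{\rho_0}\right)a^2\right].
\]
The even function $a_*(x)=\ka_0(T(x))$ equals the translation mode
$\rho_0'/2\rho_0$ for $x>0$. It solves the Euler equation of $\mathcal A$ for
$x\neq0$, and it has no zero when $\tau\neq1$. Moreover
$a_*'(0^+)/a_*(0)=\rho_0(0)\ka_0'(\tau)/(k^2\tau)$. Integrating by parts on
each half-line, we get
\[
\mathcal A=\tfrac14\int\rho_0a_*^2\left[(a/a_*)_x\right]^2
-\frac{\rho_0(0)^2\,\ka_0'(\tau)}{2k^2\tau}\,a(0)^2 .
\]
This is positive for $a\neq0$, since $\ka_0'(\tau)<0$. The essential spectrum
of $\mathcal A$ starts at $k^2>0$, so $\mathcal A$ is coercive, and so is
$H_1$. By Eq.~\eqref{close} the bound $H_1\geq cD^2$ persists for small $\eta$.

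It remains to exclude imaginary zeros of $\Delta$ for $\tau$ in a compact
interval of $(\tau_c,\infty)$ containing $1$. Suppose that such zeros
$\la_n=-\ii\omega_n$ exist along a sequence $\eta_n\to0$, with $\tau_n$
convergent. Normalize the modes $w_n$ by $D=1$. With $\zeta={\rm sech}(kx)$ one
has $|\rho'|+e\leq C\zeta+C\eta$. The right-hand side of Eq.~\eqref{I1} is
nonnegative, and dividing it by $\eta_n$ gives
\begin{equation}\label{local}
\int\zeta\,d_n\geq c>0 .
\end{equation}
This is the decisive step. A finite fraction of the energy of a neutral mode
must stay near the obstacle, although the damping length diverges. After
passing to a subsequence there are two cases.

(i) $|\omega_n|\to\infty$. Equations \eqref{lin} give
$|\omega_n|\,\|w_n\|_{H^{-1}}\leq C$. Since $\partial_xw_n$ is bounded in
$L^2$, it follows that $w_n\to0$ in $L^2$. We apply the inequality
\eqref{mor} of Appendix~\ref{AppA}, in which $\dot P$ drops out for an
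imaginary $\la$. Its constants are uniform here, because the $O(\eta)$ part of
$\rho'$ only adds $C\eta$ to the coefficient $\delta$. We obtain
$\int\zeta|\partial_xw_n|^2\to0$, in contradiction with Eq.~\eqref{local}.

(ii) $\omega_n\to\omega$. By the second of Eqs.~\eqref{lin}, $\ell_n=\la_nb_n$
is bounded in $H^{-1}$. Its derivative is bounded in $L^2$, so $\ell_n$ is
bounded in $H^1$. Both equations then bound $(\rho a_n')'$ and $(\rho b_n')'$
in $L^2$. A subsequence of $(a_n,a_n',b_n',\ell_n)$ converges locally uniformly
to a square-integrable limit $(a,a',b',\ell)$, which solves the equations with
$\eta=0$. By Eq.~\eqref{local}, $(a,b')\neq0$. If $\omega\neq0$, then
$b=\ii\ell/\omega$ is square integrable, and we have a trapped mode of the
conservative flow. Appendix~\ref{AppB} shows that there is none. If $\omega=0$,
then $\ell'=0$ and so $\ell=0$. The first equation gives $b'=-2Ma/\rho_0$, and
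the second places $a$ in the kernel of $\mathcal A$. Hence $a=b'=0$, again a
contradiction.

Condition (S) follows by continuation from $\tau=1$. This proves (C).

\subsection{Width of the stable domain}

Let $\ka_s(M,\eta)$ be the supremum of the strengths $\ka>0$ which can be
reached from the uniform flow, by increasing $\ka$, through a continuous family
of flows satisfying (S).

\medskip\noindent
(D) \emph{For each $0<M<1$, $\ka_s(M,\eta)\to\ka_c(M)$ as $\eta\to0$. For small
$\eta$,}
\begin{equation}\label{neck}
c\,\eta\leq\inf_{1/2\leq M\leq2}\ka_s(M,\eta)\leq C\eta .
\end{equation}

Indeed, when $\Delta(0)\neq0$ the matching of the two invariant manifolds is
transversal, so the flow is locally unique. For $\eta\leq\bar\eta_0k^3$ the
family in question must therefore coincide with that of Sec.~\ref{fold}, and
$\ka_s\leq\ka_f$. Equation \eqref{kf} and statement (C) give the limit. The
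choice $k^3=\eta/\bar\eta_0$ gives the upper bound in Eq.~\eqref{neck}, and (B)
gives the lower bound. The same comparison shows that the scale $\Lambda$ in
(B) is optimal throughout the region $\eta\leq\bar\eta_0k^3$.

\section{Conclusion}\label{conclusion}

We have shown that the crossover from viscous drag to wave resistance found in
Ref.~\cite{LPK} takes place along a family of nonlinearly attracting flows,
provided the strength of the obstacle is below a constant times $\eta$. This
scale replaces $\eta^{1/3}$, both for the accuracy of linear response
[Eq.~\eqref{sonic}] and for the neck of the stable family [Eq.~\eqref{neck}].
The width $\ka\simeq0.1$ computed in Ref.~\cite{LPK} at $\eta=0.05$ is
compatible with it. Below the speed of sound and at weak damping, stability
extends to all attractive impurities and to repulsive ones up to Hakim's curve.
The drag then relaxes to the nonlinear Stokes law \eqref{stokes}.

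These results have limits. The constants are not explicit, and are not uniform
as $M\to0$ or $M\to\infty$. The perturbations in (A) carry no net phase
difference between the two ends of the wire. Statement (D) does not exclude
other stationary flows beyond the fold, such as those with oscillating
downstream tails computed in Ref.~\cite{Kam12}. Finally, we have not verified
(S) for supersonic flows with $\|U\|\gg\eta$. For these, statement (A) reduces
the question to locating the zeros of one analytic function.

\appendix

\section{From the spectral condition to nonlinear stability}\label{AppA}

We combine a linear estimate with a nonlinear energy inequality, following the
strategy used for viscous shocks~\cite{Zum04}. The flow is a transmission
defect in the sense of Ref.~\cite{SS04}; for parabolic equations such
structures were studied in Ref.~\cite{GSU04}. Since Eq.~\eqref{GP} is not
parabolic, we control derivatives near the obstacle with a multiplier of
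Morawetz type~\cite{Mor68}.

Put $\varphi=v-1$. After multiplication by $\Psi$, the linear part of
Eq.~\eqref{veq} is a Schr\"odinger operator whose potential is $U$ plus a
bounded Lipschitz function. It generates a group on $H^1$, and $g$ is a smooth
function of $\varphi\in H^1$. The problem is thus locally well posed in $H^1$,
and the identities below extend to $H^1$ from regular data by density. While
$\|w\|_{H^1}$ is small,
\begin{equation}\label{weq}
w_t=\cL w+N,\qquad
N=\tfrac\ii2w_x^2-(\ii+\eta)\rho(\ee^{2a}-1-2a),\qquad |N|\leq Cd .
\end{equation}
We choose $\zeta={\rm sech}(\theta x)$, with $\theta>0$ small enough that
$|\rho-1|+|\rho'|\leq C\zeta$.

\subsection{Energy inequality}

Take $p=1$ and $\varepsilon<\min\{\inf\rho,1/(1+\eta^2)\}$. Let $G$ be
$H_0+\varepsilon Z$, with $|w_x|^2$ replaced by $|v_x|^2$. It is equivalent to
$\|w\|_{H^1}^2$. Equation \eqref{veq} gives
\[
\frac{\dd}{\dd t}\int\rho|v_x|^2=\int(\rho'u-\rho u')|v_x|^2
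-2\,{\rm Re}\int\rho v_x^*g_x,\qquad
v_x^*g_x=2(\ii+\eta)w_x^*(\rho a)_x+O(|a|d).
\]
This agrees with the linear expression up to $C\|w\|_\infty D^2$. The other
terms of $G$ contain no derivative, so $N$ contributes at most
$C\|w\|_\infty D^2$ to their rate of change. Equations \eqref{H0} and \eqref{Z}
therefore give
\begin{equation}\label{G}
\dot G\leq-cD^2+C\int\zeta(|w|^2+|w_x|^2)+C\|w\|_\infty D^2 .
\end{equation}

Next let $P=\int m\,{\rm Im}(\varphi^*\varphi_x)$, with $m$ smooth and compactly
supported. Then $\dot P={\rm Im}\int(2m\varphi_x+m'\varphi)\varphi_t^*$, that
is,
\[
\dot P=\int\left(m'-\frac{m\rho'}\rho\right)|\varphi_x|^2
+\tfrac12{\rm Re}\int\rho\left(\frac{m'}\rho\right)'\varphi\varphi_x^*
-{\rm Im}\int\left[um'\varphi\varphi_x^*+(2m\varphi_x+m'\varphi)g^*\right].
\]
The bounded function $m_0=\sinh(A\int_0^x\zeta)$ satisfies
$m_0'-|m_0\rho'|/\rho\geq2\zeta$ for $A$ large. We take $m=m_0\chi(x/R)$, with
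$0\leq\chi\leq1$ a cutoff equal to one near the origin. Then
$m'-m\rho'/\rho\geq2\zeta-o(1)$ uniformly as $R\to\infty$. Since
$|g|\leq C|\varphi|$, the last two integrals are bounded by
$C\int_{{\rm supp}\,m}|\varphi|(|\varphi|+|\varphi_x|)$. For any $\delta>0$ we
can thus choose $R$ so that
\begin{equation}\label{mor}
\int\zeta|\varphi_x|^2\leq\dot P+\delta\|\varphi_x\|_{L^2}^2
+C_\delta\int\zeta|\varphi|^2 .
\end{equation}
The same holds for the linearized equation, with $\varphi=w$ and
$g=2(\ii+\eta)\rho a$.

Write $\langle w,f\rangle=\int\rho\,(a,b)\cdot f$. For any $\delta'>0$ there
are finitely many compactly supported test vectors $f_n$ such that
\begin{equation}\label{poinc}
\int\zeta|w|^2\leq\delta'\|w_x\|_{L^2}^2+Y^2,\qquad
Y^2=\sum_n|\langle w,f_n\rangle|^2 .
\end{equation}
To obtain them, cut a long interval into short cells and compare $w$ in each
cell with a weighted mean. Outside the interval, use
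$|w(x)-w(x')|^2\leq|x-x'|\,\|w_x\|_{L^2}^2$ and the decay of $\zeta$. We take
the $f_n$ smooth in the variable $\int\dd x/\rho$. Then $(\rho f_n')'/\rho$ and
$(jf_n)'/\rho$ are Lipschitz, and so $\cL^\dagger f_n\in H^1$.

We now set $\cG=G-C_0P+BY^2$, and choose in turn $C_0$ large, $\delta$ small,
$\delta'$ small and $B$ large. By Eq.~\eqref{poinc}, $|C_0P|$ is at most a small
multiple of $\|w_x\|_{L^2}^2$ plus $CY^2$. Hence $\cG$ is equivalent to
$\|w\|_{H^1}^2$. Furthermore $\|w_t\|_{H^{-1}}\leq CD$, so that
$|\dd Y^2/\dd t|\leq CYD$. Combining Eqs.~\eqref{G}--\eqref{poinc}, we find for
small $\|w\|_{H^1}$
\begin{equation}\label{lyap}
\dot\cG\leq-cD^2+CY^2 .
\end{equation}
For the linear equation $w_t=\cL w+h$, the quadratic part of $\cG$ obeys
Eq.~\eqref{lyap} with the additional term $C\|w\|_{H^1}\|h\|_{H^1}$. So far we
have not used (S).

\subsection{Linear estimate}

Let $(\la-\cL)W=h$ with ${\rm Re}\,\la\geq0$ and $W,h\in H^1$. We apply the
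linear form of Eq.~\eqref{lyap} to the real and imaginary parts of
$\ee^{\la t}W$ and add. This gives $D^2\leq CY^2+C\|W\|_{H^1}\|h\|_{H^1}$. We
also have
\[
Y\leq C\|W\|_{H^{-1}}\leq\frac C{|\la|}\left(D+\|h\|_{H^1}\right),\qquad
\|W\|_{H^1}\leq C\left(D+\|W\|_{H^{-1}}\right).
\]
It follows that $\|W\|_{H^1}\leq C\|h\|_{H^1}$ for $|\la|$ larger than some
$\la_1$. In particular $\Delta$ has no zero there. The constants can be chosen
uniformly on a compact family of flows, as claimed in Sec.~\ref{linear}.

Assume now (S). Then $\la-\cL$ is invertible for ${\rm Re}\,\la>0$. For large
real $\la_0$, the operator $\la_0-\cL$ is an isomorphism from $H^1$ to
$H^{-1}$, and it commutes with the resolvent. For $|\la|\geq\la_1$ we deduce
$\|W\|_{H^{-1}}\leq C\|h\|_{H^{-1}}\leq C\|h\|_{L^1}$. The identity
$\la\langle W,f_n\rangle=\langle h,f_n\rangle+\langle W,\cL^\dagger f_n\rangle$
then yields
\begin{equation}\label{res}
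|\langle W,f_n\rangle|\leq\frac{C\|h\|_{L^1}}{1+|\la|}.
\end{equation}

For $|\la|\leq\la_1$ we use the conjugation lemma~\cite{MZ05}. It states that a
first order system whose coefficients converge exponentially at infinity can be
reduced on each half-line to its limiting system. The change of unknowns is
bounded, has a bounded inverse, and is locally continuous in $\la$. By the
discussion of Eq.~\eqref{disp}, the limiting system has a two-dimensional part
which decays exponentially toward decreasing $x$, and a complementary part
which is bounded toward increasing $x$. These bounds are uniform up to
${\rm Re}\,\la=0$, because the root which vanishes at $\la=0$ is simple. By (S)
the two spaces of solutions are uniformly transversal at $x=0$. The Green
function is therefore bounded uniformly in both positions and in $\la$. Thus
$\|W\|_\infty\leq C\|h\|_{L^1}$, and Eq.~\eqref{res} holds on the whole
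half-plane ${\rm Re}\,\la>0$.

The function $\langle W,f_n\rangle$ is the Laplace transform of
$\langle\ee^{t\cL}h,f_n\rangle$. By the Paley--Wiener theorem,
\begin{equation}\label{PW}
\int_0^\infty|\langle\ee^{t\cL}h,f_n\rangle|^2\,\dd t\leq C\|h\|_{L^1}^2 .
\end{equation}

\subsection{End of the proof}

We write Duhamel's formula for Eq.~\eqref{weq} in $H^{-1}$. Equation
\eqref{PW} and Minkowski's inequality give
\[
\left(\int_0^tY^2\right)^{1/2}\leq C\|w_0\|_{L^1}+C\int_0^t\|N\|_{L^1}
\leq C\epsilon_0+C\int_0^tD^2 .
\]
Let $X(t)=\sup_{[0,t]}\|w\|_{H^1}^2+\int_0^tD^2$. Integrating Eq.~\eqref{lyap},
we obtain $X\leq C\epsilon_0^2+CX^2$ as long as $X$ is small. By continuity the
solution is global and satisfies Eq.~\eqref{Abound}.

The quantity $\int(\frac14\rho|v_x|^2+\rho^2a^2)$ is equivalent to $D^2$, and
its time derivative is bounded by $CD^2$. Both are integrable in time, so
$D\to0$. Then $\|w\|_\infty^2\leq\|w\|_{L^2}\|w_x\|_{L^2}\to0$. Hence
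$\psi\ee^{\ii\mu t}\to\Psi$ locally in $H^1$, and Eq.~\eqref{force} gives the
convergence of the averaged drag.

Finally, $\varphi_t=\cL\varphi+O(\|\varphi\|_{H^1}^2)$ in $H^1$, and $\cL$
generates a strongly continuous group. For such an equation, spectrum of $\cL$
in ${\rm Re}\,\la>0$ implies nonlinear instability of the zero
solution~\cite{ShSt}. This completes the proof of (A).

\section{Absence of trapped modes}\label{AppB}

We show that for $\eta=0$, $0<M<1$ and any $\tau>0$, Eqs.~\eqref{lin} around
the profile \eqref{hakim} have no nonzero square-integrable solution
proportional to $\ee^{-\ii\omega t}$ with real $\omega\neq0$.

Let $\Phi=M+\ii kT$. For $x>0$ the Bogoliubov modes of a gray soliton are
known~\cite{Bil05}. In our variables they read
\begin{equation}\label{modes}
a+\ii b=\ee^{\ii qx}\frac{(\Phi+s)^2}\Phi,\qquad
a-\ii b=-\ee^{\ii qx}\frac{(\Phi^*+1/s)^2}{\Phi^*},\qquad
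q=s-\frac1s,\qquad \omega=Mq+\frac12\left(s^2-\frac1{s^2}\right).
\end{equation}
Their verification uses only $T'=k(1-T^2)$, so they hold for $\tau>1$ as well.
The wave number satisfies $(\omega-Mq)^2=q^2+q^4/4$. The two functions
$Mq\pm q(1+q^2/4)^{1/2}$ are strictly monotonic, so this equation has two
simple real roots and a complex conjugate pair. On $x>0$ a square-integrable
solution is therefore a multiple of \eqref{modes} with ${\rm Im}\,q>0$.

Write $s=r\ee^{\ii\phi}$, so that ${\rm Im}\,q=(r+r^{-1})\sin\phi>0$. Since
$\omega$ is real,
\[
\cos\phi=-M\,\frac{r+r^{-1}}{r^2+r^{-2}}\in[-M,0),
\qquad\text{whence}\qquad \sin\phi\geq k .
\]

The eigenspace has dimension at most one, and it is invariant under
$(a,b)(x)\mapsto(a^*,-b^*)(-x)$. For an eigenfunction the moduli
$|a\pm\ii b|^2$ are therefore even. They are continuously differentiable, so
their derivatives vanish at $x=0$. Put $y=k\tau$, $s_1=s$, $s_2=1/s^*$ and
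$\beta_l={\rm Im}\,s_l>0$. The two conditions become
\begin{equation}\label{cond}
(k^2-y^2)\left[\frac{2(y+\beta_l)}{|M+\ii y+s_l|^2}-\frac y{M^2+y^2}\right]
=\beta_1+\beta_2,\qquad l=1,2 .
\end{equation}
The right-hand side equals ${\rm Im}\,q\geq2k$.

If $y\leq k$, choose $l$ with $|s_l|\geq1$. Then $\beta_l\geq k$, and the
left-hand side is at most $2(k^2-y^2)/(y+\beta_l)\leq2(k-y)<2k$.

If $y>k$, choose $l$ with $|s_l|\leq1$. Then $-M\leq{\rm Re}\,s_l<0$, so that
$|M+\ii y+s_l|^2\leq M^2+(y+\beta_l)^2$. When $\beta_l\leq y$, the bracket in
Eq.~\eqref{cond} is nonnegative and the left-hand side is at most zero. When
$\beta_l>y$, the left-hand side is less than
$y(y^2-k^2)/(M^2+y^2)<y<\beta_l$.

In every case Eq.~\eqref{cond} fails, which proves the claim.

\end{document}
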